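\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\eps}{\varepsilon}

\title{A short variational proof of the sharp log-Sobolev inequality\\ for random transvections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
X.~Wang recently proved that the log-Sobolev constant of the all-transvection walk on $G=\GL_n(\F_2)$ is $\log|G|+o(1)$. We give a short proof that uses only linear algebra and calculus. By the Lagrange equation, a maximizer of the log-Sobolev functional cannot be sharply peaked, and the spectral gap then forces it to be constant. The argument also improves the error term and applies to $\SL_n(\F_q)$ for every $q$.
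\end{abstract}

\section{Introduction}

Let $n\ge3$, $G=\GL_n(\F_2)$ and $N=|G|$. The transvections
\[
T=\{I+uv^{\top}: u,v\in\F_2^n\setminus\{0\},\ v^{\top}u=0\}
\]
form a conjugacy class of $G$, with $T=T^{-1}$ and $|T|=(2^n-1)(2^{n-1}-1)\ge 2^{2n-2}$. The all-transvection walk has the symmetric Markov operator $Pf(x)=|T|^{-1}\sum_{\tau\in T}f(\tau x)$. Write $\E$ and $\Var$ for the mean and variance under the uniform measure on $G$. For $f:G\to\mathbb R$ put
\[
\cE(f)=\E[f(f-Pf)],\qquad \Ent(f^2)=\E[f^2\log f^2]-\E[f^2]\log\E[f^2],
\]
where $0\log0=0$. The log-Sobolev constant $\CLS$ is the least $C$ such that $\Ent(f^2)\le C\cE(f)$ for all $f$.

\begin{theorem}[Wang \cite{W}]\label{main}
As $n\to\infty$,
\[
\log N\le \CLS\le\log N+o(1).
\]
In particular, $\CLS=n^2\log2+O(1)$.
\end{theorem}

\paragraph{Previous work.}
Hildebrand \cite{H} used character theory to prove that the walk has cutoff at time $n$. The spectral gap is about $1/2$, so the general comparison with the gap \cite[Corollary A.4]{DSC} gives only $\CLS\le(2+o(1))\log N$. To our knowledge, the only earlier proof of Theorem~\ref{main} is Wang's. It decomposes the entropy along the martingale that reveals the columns of a matrix, and bounds each term using the exact log-Sobolev constant of the complete graph, a theorem of Diaconis and Saloff-Coste \cite{DSC}. It then selects transvections that match the conditional slices, compares the complete-graph energies with the resulting local energies, and averages these over left and right translations. This gives an explicit bound for each $n$, with error term $O(n^22^{-n})$. The matching lemma fails over larger fields \cite[Remark 2.5]{W}.

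\paragraph{What is new.}
Section~\ref{sec:proof} proves Theorem~\ref{main} without any of those steps, and without quoting any functional inequality, character formula or mixing estimate. It uses a dimension count, a crude count of closed walks, and one Lagrange multiplier. The main observation is that, for a trial constant $C=\log N+\eps$, the Lagrange equation gives the \emph{linear} inequality $Pf\ge(\eps/C)f$, which can be iterated. After that no estimate needs to be sharp: the proof ends by comparing $n\log n$ with $n^2$.

Section~\ref{sec:extra}, which is not needed for Theorem~\ref{main}, records two new by-products. The error term is $O(n^44^{-n})$, and the result holds over every finite field.

\paragraph{Credit for the tools.}
The variational approach to log-Sobolev inequalities goes back to Rothaus \cite{R}; see \cite[Theorem 2.2.3]{SC} for finite chains. Salez and Youssef \cite{SY} recently used the Lagrange equation to bound the log-Lipschitz constant of an extremizer, whereas we bound its maximum. Bounding fixed spaces by means of a generating set, as in Lemma~\ref{gap}, is a standard device in group theory; see for example \cite{GS}. Estimates like our two lemmas can also be obtained from characters, as in \cite{H}, and we claim no novelty for their statements.

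\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{lemma}\label{gap}
For every $f:G\to\mathbb R$ we have $\cE(f)\ge\frac12\Var f$.
\end{lemma}

\begin{proof}
Let $W$ be an eigenspace of $P$ in the space of mean-zero functions, with eigenvalue $\lambda\le1$. We must show that $\lambda\le\frac12$. Since $T$ is a conjugacy class, $P$ commutes with left translations, so $G$ acts on $W$. All transvections have the same trace on $W$. Their average is $P$, so this trace is $\lambda\dim W$.

The subgroups $A=\{I+e_1v^{\top}:v_1=0\}$ and $B=\{I+ue_1^{\top}:u_1=0\}$ consist of transvections and the identity. The dimension of the fixed space of a finite group is the average trace of its elements. Hence the fixed spaces $W^A$ and $W^B$ both have dimension at least $\lambda\dim W$.

For distinct $1,i,j$, the commutator of $I+E_{i1}\in B$ and $I+E_{1j}\in A$ is $I+E_{ij}$. So $A$ and $B$ generate all elementary matrices, and therefore $G$. A function fixed by both is thus constant, which means that $W^A\cap W^B=0$. It follows that $2\lambda\dim W\le\dim W$.
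\end{proof}

\begin{lemma}\label{return}
For every $x\in G$ we have $N\,P^{2n}(x,x)\le 2^{6n}$.
\end{lemma}

\begin{proof}
A step $y\mapsto\tau y$ adds the rank-one matrix $(\tau-I)y$ to $y$. So a closed walk of length $2n$ from $x$ is determined by vectors $u_i,v_i$ with $\sum_{i=1}^{2n}u_iv_i^{\top}=0$, that is, by two $n\times2n$ matrices $U,V$ with $UV^{\top}=0$.

If $S\subseteq\F_2^{2n}$ is the row space of $U$, then the rows of $V$ lie in $S^\perp$. Each $S$ therefore accounts for at most $|S|^n|S^\perp|^n=2^{2n^2}$ pairs $(U,V)$. There are at most $2^{2n}\cdot2^{n^2}$ subspaces $S$, because a reduced echelon basis is specified by its set of pivot columns, of size $k$ say, and by $k(2n-k)\le n^2$ further entries. Each walk has probability $|T|^{-2n}$, and $N\le2^{n^2}$, so
\[
N\,P^{2n}(x,x)\le 2^{n^2}\cdot2^{3n^2+2n}\cdot2^{-2n(2n-2)}=2^{6n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
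Since $N=2^{n^2}\prod_{r=1}^n(1-2^{-r})$, we have $\log N=n^2\log2+O(1)$. The indicator $f$ of a point has $\Ent(f^2)=(\log N)/N$ and $\cE(f)=1/N$, so $\CLS\ge\log N$.

For the upper bound, fix $\eps>0$ and put $C=\log N+\eps$. Let $f$ maximize the continuously differentiable function
\[
\Phi(f)=\E[f^2\log f^2]-C\cE(f)
\]
on the sphere $\E f^2=1$. Since $\cE(|f|)\le\cE(f)$, we may take $f\ge0$. It suffices to show that $f$ is constant when $n$ is large. Indeed, then $\Phi\le0$ on the sphere, and $\CLS\le C$ by homogeneity.

The Lagrange multiplier rule gives a real number $\eta$ such that
\begin{equation}\label{EL}
C(f-Pf)+\eta f=f\log f^2 .
\end{equation}
Multiplying by $f$ and averaging shows that $\eta=\Phi(f)\ge\Phi(1)=0$.

\medskip\noindent\emph{Step 1: $f$ is not sharply peaked.}
As $\sum_yf(y)^2=N$, we have $f^2\le N$ everywhere, so \eqref{EL} gives $Pf\ge(\eps/C)f$. Iterate this $n$ times, then use Cauchy--Schwarz, the symmetry of $P$ and Lemma~\ref{return}:
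\[
(\eps/C)^{2n}f(x)^2\le\bigl(P^nf(x)\bigr)^2\le N\sum_yP^n(x,y)^2=N\,P^{2n}(x,x)\le2^{6n}.
\]
Hence $\log(\max f^2)\le K$, where $K=2n\log(8C/\eps)$.

\medskip\noindent\emph{Step 2: $f$ is constant.}
The function $h(t)=t\log t^2$ is continuous on $[0,\max f]$, and $h'(t)=\log t^2+2\le K+2$ on $(0,\max f]$. Put $m=\E f$, multiply \eqref{EL} by $f-m$, and average. Using Lemma~\ref{gap} on the left and the mean value theorem on the right, we get
\[
\tfrac C2\Var f\le C\cE(f)+\eta\Var f=\E\bigl[(f-m)(h(f)-h(m))\bigr]\le(K+2)\Var f .
\]
But $C\sim n^2\log2$, whereas $K=O_\eps(n\log n)$. So for large $n$ we have $C/2>K+2$, and therefore $\Var f=0$.
\end{proof}

\section{A better error term, over every finite field}\label{sec:extra}

Now let $G=\SL_n(\F_q)$, and define $N$, $T$, $P$ and $\CLS$ as before, with $\F_q$ in place of $\F_2$.

\begin{theorem}\label{extra}
For every prime power $q$ and every $n\ge70$,
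\[
\log N\le\CLS\le\log N+\frac{(\log N)^2}{|T|}.
\]
In particular, for $q=2$ we have $\CLS=\log N+O(n^44^{-n})$.
\end{theorem}

\begin{proof}
The set $T$ is still one conjugacy class: each transvection is $\GL_n$-conjugate to $I+E_{12}$, which commutes with $\operatorname{diag}(1,\dots,1,c)$ for all $c\neq0$. So the lower bound and Lemma~\ref{gap} hold with the same proofs.

Each rank-one matrix can be written as $uv^\top$ in exactly $q-1$ ways. Thus
\[
(q-1)|T|=(q^n-1)(q^{n-1}-1)\ge q^{2n-2}.
\]
In the proof of Lemma~\ref{return} there are now at most $q^{3n^2+2n}$ pairs $(U,V)$, and each closed walk arises from $(q-1)^{2n}$ of them. Hence
\[
N\,P^{2n}(x,x)\le q^{n^2}q^{3n^2+2n}\bigl((q-1)|T|\bigr)^{-2n}\le q^{6n}.
\]

Put $L=\log N$, $\eps=L^2/|T|$ and $C=L+\eps$. From $N=(q-1)^{-1}\prod_{j=0}^{n-1}(q^n-q^j)$ we get $n(n-1)\log q\le L\le n^2\log q$. Therefore $\eps\le n^4q^{5-2n}\le1$, which gives $C^2\le2L^2$ and $C\le n^2q$.

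Take a maximizer $f\ge0$ of $\Phi$ as before. Let $x$ be a point where $f$ is largest, and write $f(x)^2=Ne^{-s}$ with $s\ge0$. Equation \eqref{EL} gives $(\eps+s)f(x)\le C\,Pf(x)$. Since $I\notin T$, we also have
\[
\bigl(Pf(x)\bigr)^2\le P(f^2)(x)\le\frac{N-f(x)^2}{|T|}=\frac{e^s-1}{|T|}\,f(x)^2 .
\]
Combining these with $C^2/|T|\le2\eps$, we obtain
\[
4\eps s\le(\eps+s)^2\le2\eps(e^s-1).
\]
The second inequality excludes $s=0$. Since $e^s-1<2s$ for $0<s\le1$, it follows that $s>1$.

Thus $\log(\max f^2)\le L-1$, and \eqref{EL} gives $Pf\ge f/C$. Step~1 now holds with $K=2n\log(q^3C)\le8n\log q+4n\log n$. For $n\ge70$,
\[
K+2\le(9+4\log_2n)\,n\log q<\tfrac12n(n-1)\log q\le \tfrac12C,
\]
so Step~2 shows that $f$ is constant. Hence $\CLS\le C$.
\end{proof}

\end{document}
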